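\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bp}{{\mathbf p}}

\begin{document}

\title{Compact and complete $k$-hypercomplex manifolds}
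\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact $k$-hypercomplex manifolds, $k\geq 2$, of dimension greater than three which have a compatible conformal structure. In the lowest dimension possible for a given $k$, this condition always holds. The manifolds are either flat or modelled on three kinds of spaces of conics, which occur for $k=2,3,4$. We also show that, for odd $k\geq3$, the analogues of complete hyperk\"ahler manifolds are flat.
\end{abstract}

\maketitle
\thispagestyle{empty}

A {\em $k$-hypercomplex manifold}, in the terminology of Bielawski \cite{B}, is locally the space of real sections of a complex manifold $Z\to\cx P^1$, the sections having normal bundle $\cO(k)\otimes\cx^n$. Its dimension is $n(k+1)$, and $n$ is even if $k$ is odd. We call $n$ the {\em rank}. The dimension is {\em minimal} if $n=1$ for even $k$, or $n=2$ for odd $k$. The flat example is the space $\V\simeq\R^{n(k+1)}$ of real sections of $\cO(k)\otimes\cx^n$.

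Locally these structures are abundant. They depend on arbitrary functions and are described by integrable hierarchies \cite{DM,DM2}. Their split real forms are the Veronese and Kronecker webs \cite{Tu,Kr}. Much less is known globally, and the quotient constructions of \cite[\S\S10--11]{B} give the structure only on an open dense subset.

There are two classical classification theorems, both in the minimal dimension. For $k=1$, Boyer \cite{Boy} showed that a compact hypercomplex $4$-manifold is a torus, a Hopf surface or a K3 surface. For $k=2$, Gauduchon and Tod \cite{GT} classified the compact hyper-CR $3$-manifolds, the non-flat ones coming from the Berger spheres. One would like to know whether the K3 surface, or the Eguchi--Hanson metric, has a counterpart for higher $k$. Our first result completes the list of Boyer, Gauduchon and Tod.

\begin{main}\label{A}
Let $M$ be a compact $k$-hypercomplex manifold of minimal dimension, $k\geq3$. Then $M$ is one of the following:
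\begin{itemize}
\item[(i)] a torus $\V/\Gamma$;
\item[(ii)] a Hopf manifold $(\V\setminus\{0\})/\Gamma$, where $\Gamma$ is a discrete cocompact subgroup of $\R^\ast$ for even $k$, and of ${\mathbb H}^\ast$ for odd $k$;
\item[(iii)] for $k=3$, a quotient $\Gamma\backslash\widetilde{SL}(3,\R)$ by a cocompact lattice, with the left-invariant structure of $\cM_3=SL(3,\R)$ viewed as a space of real parametrised conics in $\cx P^2$;
\item[(iv)] for $k=4$, a quotient of the universal cover $S^3\times\R^2$ of a space $\cM_4$ of real maps $\cx P^1\to\cx P^1$ of degree $2$.
\end{itemize}
All four cases occur.
\end{main}

This is a special case of a theorem valid in every dimension. We call $M$ {\em conformal} if the fibres of $Z$ carry, up to scale, a holomorphic metric ($k$ even) or a nondegenerate holomorphic $2$-form ($k$ odd) whose real form is definite; see Definition \ref{conformal}. The condition holds automatically in the minimal dimension. For $k=1$ it is satisfied by all hyperk\"ahler and locally conformally hyperk\"ahler manifolds.

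\begin{main}\label{B}
Let $M$ be a compact conformal $k$-hypercomplex manifold of rank $n$, with $k\geq2$ and $\dim M>3$. Then one of the following holds:
\begin{itemize}
\item[(i)] $M$ is a quotient of $\V$ by a group of isometries;
\item[(ii)] $M$ is a quotient of $\V\setminus\{0\}$ by a group of linear similarities;
\item[(iii)] $k=2$, $n\geq2$, and $M$ has the same universal cover as
$$\cM_{2,n}=SO_0(3,n-1)/SO(n-1);$$
\item[(iv)] $k=3$, $n=2$, and $M$ has the same universal cover as $\cM_3$;
\item[(v)] $k=4$, $n=1$, and $M$ has the same universal cover as $\cM_4$.
\end{itemize}
The identifications preserve the $k$-hypercomplex structures, and all five cases occur.
\end{main}

In particular $\pi_1(M)$ is always infinite, and $M$ is flat as soon as $k\geq5$. Some hypothesis is needed in higher rank, since there are compact examples outside this list for every $k\geq5$ (Remark \ref{sharp}).

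For odd $k$, the direct analogues of hyperk\"ahler manifolds are the symplectic $k$-hypercomplex manifolds with a positive symplectic form. They have a canonical Riemannian metric \cite[\S10]{B}. For these, completeness can replace compactness.

\begin{main}\label{C}
Let $k\geq3$ be odd. A positive symplectic $k$-hypercomplex manifold, of any dimension, whose canonical metric is complete is flat.
\end{main}

The proofs concern the Higgs field $\Phi$ of the canonical monopole of \cite[\S5]{B}. It is the Penrose transform of the Atiyah class of the vertical tangent bundle of $Z$, and so it satisfies a Dirac equation and a Laplace equation. In the minimal dimension the potential in the Laplace equation can have the wrong sign for a vanishing theorem. The Dirac equation, however, bounds $|\nabla\Phi|$ from below. We show that the gain is always at least the loss, and that for $k\geq3$ the two are equal only on $\cM_3$ and $\cM_4$.

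Several ideas are borrowed. Gauduchon and Tod \cite{GT} study the Higgs field, a scalar in their case, in the Gauduchon gauge. The passage from cohomology classes to field equations is the usual one (cf.\ \cite{Hi}), and Proposition \ref{kato} is in the spirit of the refined Kato inequalities \cite{CGH}. The last step in the proof of Theorem \ref{C} is Calabi's argument \cite{Ca}, and the theorem resembles that of Lu \cite{Lu} on special K\"ahler manifolds. Adapted connections for these geometries are also studied in \cite{DM2,Kr,Pa}. The model spaces are classical families of rational curves, and homogeneous $SO(3)$-structures in dimension five, of which $\cM_4$ carries one, are studied in \cite{BN}.

In section \ref{higgs} we express the torsion and the curvature of the canonical connection in terms of $\Phi$, and in section \ref{field} we derive the field equations. Sections \ref{conf} and \ref{positivity} contain the Bochner formula and the proof of its positivity. We apply it to compact manifolds in section \ref{compact} and to complete ones in section \ref{symplectic}. The last section describes the models and finishes the proofs of Theorems \ref{A} and \ref{B}.

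\medskip

{\bf Remark on notation:} Manifolds are connected and without boundary, and $k\geq2$. We write $S^m$ for the space of homogeneous polynomials of degree $m$ on $\cx^2$, the representation of spin $m/2$. A bar denotes any of the real or quaternionic structures which occur. For $u\in\cx^2$, we put $\ell_u(t)=\det(t,u)$ and let $D_u:S^m\to S^{m-1}$ be the derivative in the direction $u$. We shall use the identity
\begin{equation}\ell_v(t)u-\ell_u(t)v=\det(u,v)\,t.\label{cramer}\end{equation}
An expression is {\em universal} if it depends only on $k$ and $n$ and is equivariant for $SU(2)$ and for the structure group.

\section{The Higgs field\label{higgs}}

Let $M$ be a $k$-hypercomplex manifold of rank $n$. We recall from \cite[\S2]{B} that
$$T^\cx M=E\otimes S^k,$$
where $E$ is a complex vector bundle of rank $n$, with a real structure for even $k$ and a quaternionic one for odd $k$. The group $SU(2)$ acts trivially on $E$. A tangent vector $X$ is thus an $E$-valued polynomial, and $X(u)$ is its image in the tangent space of the fibre of $Z$ over $[u]$. Put $\tilde E=E\otimes S^{k-1}$. For $u\neq0$ the bundle
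$$\cK_u=\{X;\ X(u)=0\}=\ell_u\tilde E$$
is involutive. We define a bracket on sections of $\tilde E$ by $\ell_u[\xi,\eta]_u=[\ell_u\xi,\ell_u\eta]$.

The Clebsch--Gordan isomorphism
\begin{equation}\cx^2\otimes S^{k-1}\longrightarrow S^k\oplus S^{k-2},\qquad u\otimes\xi\longmapsto(\ell_u\xi,D_u\xi),\label{CG}\end{equation}
identifies the real part $\hat T$ of $\cx^2\otimes\tilde E$ with $TM\oplus N$, where $N$ is the real part of $E\otimes S^{k-2}$.

For sections $\xi$ of $\tilde E$ and $e$ of $E$ we put
$$\cD_{u,\xi}e=[\ell_u\xi,Y](u),$$
where $Y$ is any vector field with $Y(u)=e$. This is the Bott connection of $\cK_u$. It is tensorial in $\xi$ and, by the Jacobi identity, flat:
\begin{equation}[\cD_{u,\xi},\cD_{u,\eta}]=\cD_{u,[\xi,\eta]_u}.\label{flat}\end{equation}
Both $\cD_{u,\xi}e$ and $[\xi,\eta]_u$ are holomorphic and homogeneous of degree $1$ in $u\in\cx^2\setminus\{0\}$, and hence linear in $u$. By \eqref{CG}, there are a unique connection $\nabla$ on $E$ and a unique homomorphism $\Phi:N\to\End E$ such that
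\begin{equation}\cD_{u,\xi}=\nabla_{\ell_u\xi}+\Phi_{D_u\xi}.\label{mono}\end{equation}
By uniqueness, both respect the real or quaternionic structure of $E$. The pair $(\nabla,\Phi)$ is the monopole on $E$ of \cite[\S5]{B}.

The connection extends to tensor products of $E$, $E^\ast$ and trivial bundles, in particular to $TM$ and $N$. The action of $SU(2)$ on $TM$ is parallel. We write $\Psi_\nu$ for the derivation of such a tensor bundle induced by $\Phi_\nu$, and we put $\cD_{X+\nu}=\nabla_X+\Psi_\nu$ for $X+\nu\in\hat T$.

For $P\in S^{k-2}$ we write
$$\Phi[P](e,f)=\Phi(e\otimes f\otimes P)=\Phi_{e\otimes P}f.$$
The following describes the relation between $\Phi$ and the torsion, which is asked about in \cite[Remark 5.7]{B}.

\begin{proposition}\label{torsion}
The maps $\Phi[P]$ are symmetric. The tensor $S(X,Y)=[X,Y]-\nabla_XY+\nabla_YX$ is given by
\begin{equation}S(X,Y)(s)=\Phi(D_sB_s),\qquad B_s(t)=\frac{X(t)\otimes Y(s)-X(s)\otimes Y(t)}{\ell_s(t)}.\label{S}\end{equation}
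Moreover $\tr S(X,\cdot)=0$.
\end{proposition}
\begin{proof}
Let $S_1(X,Y)(s)=\Phi(D_sB_s)$, a polynomial of degree $k$ in $s$. If $X=\ell_u\xi$, then \eqref{mono} gives
$$S(X,Y)(u)=\Phi_{D_u\xi}Y(u)=S_1(X,Y)(u).$$
Therefore, for arbitrary $X$, we have $(S-S_1)(X,Y)(u)=\rho(Y)X(u)$ with $\rho(Y)\in\End E$. This endomorphism is holomorphic and homogeneous of degree $0$ in $u$, and so it does not depend on $u$. Taking $Y=\ell_u\eta$ and using the skew-symmetry of $S$, we obtain
$$\rho(\ell_u\eta)e=\Phi(e\otimes D_u\eta)-\Phi(D_u\eta\otimes e).$$
As linear functions of $u\otimes\eta$, the two sides factor through different summands of \eqref{CG}. Hence both vanish, which proves the first two statements. The trace of $S$ vanishes by Schur's lemma, being an equivariant linear function from copies of $S^{k-2}$ to copies of $S^k$.
\end{proof}

\begin{lemma}\label{curvature}
The curvature of $\nabla$ is the sum of a universal linear function of $\nabla\Phi$ and a universal quadratic function of $\Phi$. In particular, if $\Phi=0$, then $\nabla$ is flat and torsion-free, and $M$ is locally isomorphic to $\V$.
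\end{lemma}
\begin{proof}
Evaluate \eqref{flat} at a point where $\nabla\xi=\nabla\eta=0$. By \eqref{mono} and \eqref{S}, this expresses the restriction of the curvature to each $\cK_u$ in the required form. It remains to see that a $2$-form $R$ which vanishes on every $\cK_u$ is zero. For such a form, $R(\ell_u\xi,Y)=\beta_u(\xi,Y(u))$, where $\beta_u$ is holomorphic and homogeneous of degree $1-k<0$ in $u$. Hence $\beta_u=0$. The vectors $\ell_u\xi$ span $T^\cx M$, so $R=0$.
\end{proof}

\section{Field equations\label{field}}

Let $F$ be a tensor bundle of $E$, and let $\partial_u$ be the exterior covariant derivative along $\cK_u\simeq\tilde E$. On $F$-valued functions and $1$-forms it is given by
$$(\partial_u\phi)(\xi)=\cD_{u,\xi}\phi,\qquad(\partial_u\psi)(\xi,\eta)=\cD_{u,\xi}(\psi(\eta))-\cD_{u,\eta}(\psi(\xi))-\psi([\xi,\eta]_u).$$
It is linear in $u$, and $\partial_u^2=0$ by \eqref{flat}. Therefore $\partial_u\partial_v=\det(u,v)\,\square$ for an operator $\square:F\to\Lambda^2\tilde E^\ast\otimes F$.

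\begin{proposition}\label{equations}
We have $\square\,\Phi[P]=0$ for all $P\in S^{k-2}$. If $k\geq3$, then also
\begin{equation}\cD_{u,\xi}\Phi[\ell_vQ]=\cD_{v,\xi}\Phi[\ell_uQ]\qquad\text{for all }Q\in S^{k-3}.\label{dirac}\end{equation}
\end{proposition}
\begin{proof}
The statement is local, so we may use a twistor space $Z$. Fix $m\in M$. Cover $\cx P^1$ by finitely many discs $U_\alpha$, over each of which $Z$ has fibre coordinates $z_\alpha$ near the section $m$. We view $z_\alpha$ as a $\cx^n$-valued function on a neighbourhood of $m$, depending holomorphically on $[u]\in U_\alpha$. Then $Xz_\alpha=\theta_\alpha(u)X(u)$ for an isomorphism $\theta_\alpha(u):E\to\cx^n$. Since $[X,Y]z_\alpha=X(Yz_\alpha)$ for $X\in\cK_u$, the frame $\theta_\alpha(u)$ is parallel for all $\cD_{u,\xi}$. Let $\nabla+a_\alpha(u)$ be the trivial connection in this frame. Then
\begin{equation}a_\alpha(u)(\ell_u\xi)=\Phi_{D_u\xi}.\label{lift}\end{equation}
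On $U_\alpha\cap U_\beta$ we have $\theta_\alpha=\gamma\theta_\beta$, where $\gamma=\partial z_\alpha/\partial z_\beta$. Hence
$$(a_\alpha(u)-a_\beta(u))(X)=\Gamma_{\alpha\beta}(u)(X(u),\cdot),$$
where the components of $\Gamma_{\alpha\beta}(u)\in E^\ast\otimes E^\ast\otimes E$ in the frame $\theta_\beta(u)$ are those of $\gamma^{-1}\partial\gamma/\partial z_\beta$. These are functions on $Z$, so
\begin{equation}\partial_u\Gamma_{\alpha\beta}(u)=0.\label{const}\end{equation}

Let $K\subset S^k\otimes\cO$ be the kernel of the evaluation map to $\cO(k)$, and consider the sequence
$$0\to\cO(-k)\to(S^k)^\ast\otimes\cO\to K^\ast\to0$$
(cf.\ \cite[\S3]{B}). We have $H^0(K^\ast)=(\cx^2\otimes S^{k-1})^\ast=(S^k)^\ast\oplus(S^{k-2})^\ast$. The connecting homomorphism maps the second summand isomorphically and equivariantly onto $H^1(\cO(-k))$. By \eqref{lift} it sends $\Phi$, at each point, to the class of the cocycle $\Gamma$. Serre duality and Schur's lemma give
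$$\Phi[P]=c\oint P(t)\Gamma(t)$$
with a constant $c$. Here $\oint:H^1(\cO(-2))\to\cx$ is the trace map. It is computed by contour integrals, and so it commutes with differentiation along $M$.

By \eqref{const}, $\det(v,t)\,\square\,\Gamma(t)=\partial_v\partial_t\Gamma(t)=0$ for all $v$, and hence $\square\,\Phi[P]=0$. By \eqref{cramer}, the difference of the two sides of \eqref{dirac} is
$$c\det(u,v)\oint Q(t)\,\cD_{t,\xi}\Gamma(t),$$
which vanishes by \eqref{const}.
\end{proof}

We define a section $\lambda$ of $N^\ast$ by
$$\lambda(\nu)=\frac1n\tr\Phi_\nu.$$
Since $\cD$ commutes with contractions, $\lambda$ satisfies the same two equations. From now on $\phi$ stands for either $\Phi$ or $\lambda$.

\section{Conformal $k$-hypercomplex manifolds\label{conf}}

Let $\epsilon$ be a complex bilinear form on $E$, symmetric for even $k$ and skew for odd $k$. We call it {\em positive} if $\epsilon(e,\bar f)$ is a positive definite hermitian form. We put $\epsilon_u(X,Y)=\epsilon(X(u),Y(u))$.

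\begin{definition}\label{conformal}
A $k$-hypercomplex manifold is {\em conformal} if $E$ has a positive form $\epsilon$ such that, for every $u$ and every section $X$ of $\cK_u$, the Lie derivative ${\mathcal L}_X\epsilon_u$ is a multiple of $\epsilon_u$.
\end{definition}

Since ${\mathcal L}_{\ell_u\xi}\epsilon_u=(\cD_{u,\xi}\epsilon)_u$, this says that $\nabla$ and all $\Phi_\nu$ preserve $\epsilon$ up to scale. In the minimal dimension the forms of the given symmetry make up a line bundle, so every such manifold is conformal.

Let $M$ be conformal, of dimension $d$. We fix invariant hermitian metrics on $\cx^2$ and $S^{k-1}$. Together with $\epsilon$ they give a Euclidean metric on $\hat T$, for which $TM$ and $N$ are orthogonal. We give $S^{k-2}$ the metric induced by \eqref{CG}. Let $g$ be the metric on $TM$, and put $\Delta=\tr_g\nabla^2$. Let $\nu_\alpha$ be an orthonormal basis of $N$, and put
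$$\Psi_\alpha=\Psi_{\nu_\alpha},\qquad H=\sum_\alpha\Psi_\alpha\nu_\alpha\in N.$$

\subsection{The Laplace equation}

\begin{proposition}\label{laplace}
We have
$$\Delta\phi+\sum_\alpha\Psi_\alpha^2\phi+\frac1{k-1}\Psi_H\phi=0.$$
If $k$ is odd, then $H=0$.
\end{proposition}
\begin{proof}
We work at a point. Let $\sum_r\xi_r\otimes\eta_r\in\tilde E\otimes\tilde E$ be defined by
$$\sum_r\xi_r(t)\otimes\eta_r(s)=\det(t,s)^{k-1}\epsilon^{-1},\qquad\epsilon^{-1}\in E\otimes E.$$
This tensor is skew for both parities of $k$. Extend $\xi_r,\eta_r$ to sections whose covariant derivatives vanish at the point. Take $u=(1,0)$ and $v=(0,1)$, and put $\chi_w=\sum_r[\xi_r,\eta_r]_w$. Evaluating $(\partial_u\partial_v-\partial_v\partial_u)\phi=0$ on our tensor gives
\begin{equation}2\sum_r\bigl(\cD_{u,\xi_r}\cD_{v,\eta_r}-\cD_{v,\xi_r}\cD_{u,\eta_r}\bigr)\phi+\bigl(\cD_{u,\chi_v}-\cD_{v,\chi_u}\bigr)\phi=0.\label{contract}\end{equation}

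The tensor $\sum_r\bigl((u\otimes\xi_r)\otimes(v\otimes\eta_r)-(v\otimes\xi_r)\otimes(u\otimes\eta_r)\bigr)$ is the product of $\epsilon^{-1}$ with the invariant $2$-tensors of $\cx^2$ and $S^{k-1}$. It is therefore $c$ times the inverse metric of $\hat T$, for some $c\neq0$. Thus the first term of \eqref{contract} is $2c(\Delta+\sum\Psi_\alpha^2)\phi$. The $N\otimes N$ component of the same tensor is
$$c\sum_\alpha\nu_\alpha\otimes\nu_\alpha=(\partial_{t_0}\partial_{s_1}-\partial_{t_1}\partial_{s_0})\det(t,s)^{k-1}\epsilon^{-1}=k(k-1)\det(t,s)^{k-2}\epsilon^{-1}.$$
It follows that
$$cH=k(k-1)h,\qquad\text{where }h(s)=\Phi[\ell_s^{k-2}](\epsilon^{-1}).$$
For odd $k$ we get $h=0$, since $\Phi[P]$ is symmetric and $\epsilon^{-1}$ is skew.

Next, $\ell_w\chi_w=\sum_rS(\ell_w\xi_r,\ell_w\eta_r)$. The sum of the corresponding polynomials $B_s(t)$ in \eqref{S} is
$$\bigl(1+(-1)^k\bigr)\,\ell_w(t)\ell_w(s)\,\ell_s(t)^{k-2}\epsilon^{-1}.$$
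As $D_s\ell_s=0$ and $D_s\ell_w=\ell_w(s)$, we obtain $\chi_w=2\ell_wh$ for both parities. By \eqref{cramer} and Euler's formula,
$$D_u(\ell_vh)-D_v(\ell_uh)=2h+(k-2)h=kh.$$
In the second term of \eqref{contract} the covariant derivatives cancel, and what remains is $2k\Psi_h\phi=\frac{2c}{k-1}\Psi_H\phi$.
\end{proof}

\subsection{The Dirac equation}

Let $U$ be the restriction of $\cD\phi$ to $N$, that is, $U(\nu)=\Psi_\nu\phi$. A subscript $J$ will denote the component of spin $J$ for $SU(2)$. The spins occurring in $U$ are $0,\dots,k-2$, and those in $\nabla\phi$ are $1,\dots,k-1$. Let $\bp$ be the Casimir operator divided by $k(k-1)$. It acts on spin $J$ by
$$p_J=\frac{J(J+1)}{k(k-1)}.$$

\begin{proposition}\label{kato}
We have
$$|\nabla\phi|^2=|(\nabla\phi)_{k-1}|^2+\sum_{J=0}^{k-2}\frac{p_J}{1-p_J}|U_J|^2.$$
Moreover $\nabla\phi-(\nabla\phi)_{k-1}$ is a universal linear function of $U$.
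\end{proposition}
\begin{proof}
Apart from its $E$-indices, $\cD\phi$ lies in the dual of $\cx^2\otimes S^{k-1}\otimes S^{k-2}$. Let $\vec\sigma,\vec A,\vec L$ be the hermitian spin operators of the three factors, and put $a=(k-1)/2$.

By \eqref{dirac}, $\cD\phi$ vanishes on the elements $u\otimes\ell_vQ-v\otimes\ell_uQ$, which span the lower summand of $\cx^2\otimes S^{k-2}$. Hence $\cD\phi$ lies in the subspace ${\mathcal H}$ on which $\vec B=\vec\sigma+\vec L$ has spin $a$. For $k=2$, ${\mathcal H}$ is the whole space.

The operator $2\vec A\cdot\vec\sigma$ has eigenvalues $a$ and $-(a+1)$ on the two summands of \eqref{CG}. The restriction to $N$ is therefore the orthogonal projection
$$\Pi=\frac{a-2\vec A\cdot\vec\sigma}{2a+1}.$$
The compression of $\vec\sigma$ to ${\mathcal H}$ is $\vec B/2a$, since spin $a$ is the symmetric product of $2a$ spins $1/2$. On the part of ${\mathcal H}$ of total spin $J$ we have $2\vec A\cdot\vec B=J(J+1)-2a(a+1)$. The compression of $\Pi$ to this part is thus
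$$\frac1{2a+1}\Bigl(a-\frac{J(J+1)-2a(a+1)}{2a}\Bigr)=1-p_J.$$
Hence $|U_J|^2=(1-p_J)|(\cD\phi)_J|^2$ and $|(\nabla\phi)_J|^2=p_J|(\cD\phi)_J|^2$. For $J\leq k-2$ we have $p_J<1$, so $\Pi$ is injective on that part of ${\mathcal H}$. Both statements follow.
\end{proof}

\subsection{Integration}

We put
$$\cB(\phi)=|\nabla\phi|^2+\langle\Delta\phi,\phi\rangle.$$
Write $\nabla=\nabla^0+\omega$ on $E$, where $\nabla^0\epsilon=0$ and $\omega$ is a real $1$-form. Multiplying $\epsilon$, and hence $g$, by $e^{2\psi}$ changes $\omega$ to $\omega-d\psi$. We use Gauduchon's theorem \cite{Ga}: on a compact manifold of dimension at least $3$, there is such a change after which $\omega$ is coclosed for $g$. This choice is called the {\em Gauduchon gauge}.

\begin{lemma}\label{integral}
Let $f=|\phi|^2$ and $\beta=df-2f\omega$. Then
\begin{equation}2\cB(\phi)=\dv\beta+(d-4)\langle\omega,\beta\rangle.\label{div}\end{equation}
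Suppose that $M$ is compact, $d\geq5$, and $\cB(\phi)\geq0$ in the Gauduchon gauge. Then $\cB(\phi)=0$ and $|\phi|$ is constant. If $\phi\neq0$, then $\omega=0$.
\end{lemma}
\begin{proof}
Both $\Phi$ and $\lambda$ have one more covariant than contravariant $E$-index. Therefore $\nabla\phi=\nabla^0\phi-\omega\otimes\phi$ and $\nabla^2\phi=\nabla^0\nabla\phi-2\omega\otimes\nabla\phi$. It follows that $\beta=2\langle\nabla\phi,\phi\rangle$ and
$$\tr_g\nabla^0\beta=2\cB(\phi)+3\langle\omega,\beta\rangle.$$
The connection $\nabla^0$ preserves $g$. By Proposition \ref{torsion} its torsion $T^0$ satisfies $\tr T^0(Y,\cdot)=-(d-1)\omega(Y)$. Since $\dv Y=\tr\nabla^0Y+\tr T^0(Y,\cdot)$, we obtain \eqref{div}.

Integrating \eqref{div} in the Gauduchon gauge gives
$$\int_M\bigl(\cB(\phi)+(d-4)f|\omega|^2\bigr)=0.$$
Hence $\cB(\phi)=0$ and $f\omega=0$. Now $f$ vanishes on the open set where $\omega\neq0$, so $\langle\omega,\beta\rangle=0$ everywhere. By \eqref{div}, $f$ is harmonic and so constant.
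\end{proof}

\section{Positivity\label{positivity}}

We now show that $\cB(\lambda)\geq0$ on every conformal $k$-hypercomplex manifold of dimension greater than $3$. The endomorphism $\Phi_\nu-\lambda(\nu)$ is skew-hermitian. Hence $\Psi_\nu$ acts on the bundle containing $\phi$ as $-\lambda(\nu)$ plus a skew operator. Therefore
$$\sum_\alpha\langle\Psi_\alpha^2\phi,\phi\rangle=2|\lambda|^2|\phi|^2-|U|^2,$$
and Proposition \ref{laplace} gives
\begin{equation}\cB(\phi)=|\nabla\phi|^2+|U|^2-2|\lambda|^2|\phi|^2+\frac{\lambda(H)}{k-1}|\phi|^2.\label{bochner}\end{equation}

Let $L_1,L_2,L_3$ be the real skew generators of the action of $SU(2)$ on $N^\ast$, normalised so that $-\sum L_i^2=k(k-2)/4$. For $V\in N^\ast\otimes N^\ast$ we have
\begin{equation}k(k-1)\langle\bp V,V\rangle=\frac{k(k-2)}2|V|^2+2\sum_i\bigl\langle(L_i\otimes1)V,(1\otimes L_i)V\bigr\rangle.\label{casimir}\end{equation}

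\subsection{Even $k$}

\begin{proposition}\label{even}
Let $k$ be even and $(k,n)\neq(2,1)$. Then $\Phi$ is a universal linear function of $\lambda$, and $\cB(\lambda)\geq0$. If equality holds at a point where $\lambda\neq0$, then at this point either
\begin{itemize}
\item $k=2$ and $\nabla\lambda=0$, or
\item $k=4$, $n=1$, $(\nabla\lambda)_3=0$ and $\nabla\lambda\neq0$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose a real orthonormal basis $P_1,\dots,P_{k-1}$ of $S^{k-2}$. Using $\epsilon$, we view $\lambda_i=\lambda(\cdot\otimes P_i)$ as real vectors in $E$. The bilinear map $\Phi[P_i]$ is symmetric, and $\Phi[P_i](e,\cdot)-\epsilon(\lambda_i,e)$ is skew. The computation which determines the Levi-Civita connection then gives
$$\Phi[P_i](e,f)=\epsilon(\lambda_i,e)f+\epsilon(\lambda_i,f)e-\epsilon(e,f)\lambda_i.$$
Let $G_{ij}=\epsilon(\lambda_i,\lambda_j)$, and let $G^\circ$ be the trace-free part of this $(k-1)\times(k-1)$ matrix. For $\phi=\lambda$ we find
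$$U_{ij}=-\lambda_i\otimes\lambda_j-\lambda_j\otimes\lambda_i+G_{ij}\,\epsilon.$$
Hence $|U|^2=2|\lambda|^4+(n-2)|G|^2$. Also $\lambda(H)=(2-n)|\lambda|^2$, and \eqref{bochner} becomes
\begin{equation}\cB(\lambda)=|\nabla\lambda|^2+(n-2)|G^\circ|^2.\label{Beven}\end{equation}

We observe that $U_{k-2}\neq0$ if $\lambda\neq0$. Indeed, this top component is obtained by evaluating both polynomial indices on $\ell_t^{k-2}$. With $x=\lambda(\cdot\otimes\ell_t^{k-2})$ the result is $-2x\otimes x+\epsilon(x,x)\epsilon$, which is nonzero whenever $x\neq0$.

Let $n\geq2$. Then $\cB(\lambda)\geq0$ by \eqref{Beven}, and equality implies $\nabla\lambda=0$. If $\lambda\neq0$, Proposition \ref{kato} then forces $p_{k-2}=0$, that is, $k=2$.

Let $n=1$. Then $U=-\lambda\otimes\lambda=-G$, and so
$$\sum_{J>0}|U_J|^2=|G^\circ|^2=\frac{k-2}{k-1}|\lambda|^4.$$
Since $\langle L_i\lambda,\lambda\rangle=0$, formula \eqref{casimir} gives $\sum p_J|U_J|^2=\frac{k-2}{2(k-1)}|\lambda|^4$. Hence
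\begin{equation}\sum_{J>0}(2p_J-1)|U_J|^2=0.\label{mean}\end{equation}
By Proposition \ref{kato} and \eqref{Beven},
$$\cB(\lambda)=|(\nabla\lambda)_{k-1}|^2+\sum_{J>0}\frac{2p_J-1}{1-p_J}|U_J|^2.$$
Subtracting twice \eqref{mean}, we arrive at
$$\cB(\lambda)=|(\nabla\lambda)_{k-1}|^2+\sum_{J>0}\frac{(2p_J-1)^2}{1-p_J}|U_J|^2\geq0.$$
Equality with $\lambda\neq0$ requires $(\nabla\lambda)_{k-1}=0$ and $p_{k-2}=1/2$. As $p_{k-2}=(k-2)/k$, this means $k=4$. Finally, $\nabla\lambda\neq0$ by Proposition \ref{kato}, since $U_2\neq0$.
\end{proof}

\subsection{Odd $k$}

\begin{proposition}\label{odd}
Let $k$ be odd. If $n\geq4$, then $\lambda=0$. If $n=2$, then $\cB(\lambda)\geq0$. If equality holds at a point where $\lambda\neq0$, then $k=3$, and at this point $(\nabla\lambda)_2=0$ and $\Phi$ is a universal linear function of $\lambda$.
\end{proposition}
\begin{proof}
Fix $P$ and put $x=\lambda(\cdot\otimes P)\in E^\ast$. Then
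$$\epsilon\bigl(\Phi[P](e_1,e_2),e_3\bigr)+\epsilon\bigl(e_2,\Phi[P](e_1,e_3)\bigr)=2x(e_1)\epsilon(e_2,e_3).$$
The cyclic sum of the left-hand side vanishes, because $\Phi[P]$ is symmetric. Thus $x\wedge\epsilon=0$, and $x=0$ if $n\geq4$.

Let $n=2$. Then
$$\Phi_\nu=\lambda(\nu)+\sum_{j=1}^3a^j(\nu)I_j,\qquad a^j\in N^\ast,$$
where $I_1,I_2,I_3\in{\mathfrak{sp}}(1)\subset\End E$ satisfy the quaternion relations. They act on $N^\ast$, by $I_j\beta=-\beta\circ I_j$, as orthogonal complex structures which satisfy the same relations and commute with the $L_i$. Equating the two traces of the symmetric map $\Phi[P]$ gives
\begin{equation}\lambda=-\sum_jI_ja^j.\label{trace}\end{equation}
For $\phi=\lambda$ we have $U=-\lambda\otimes\lambda+\sum_ja^j\otimes I_j\lambda$. We compare it with
$$V=-\lambda\otimes\lambda+\frac13\sum_jI_j\lambda\otimes I_j\lambda.$$
By \eqref{trace}, $\langle U,V\rangle=|V|^2=\frac43|\lambda|^4$. Since $H=0$, formula \eqref{bochner} and Proposition \ref{kato} give
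$$\cB(\lambda)=|(\nabla\lambda)_{k-1}|^2+\bigl\langle(1-\bp)^{-1}U,U\bigr\rangle-\tfrac32|V|^2.$$
We may assume that $\lambda\neq0$. Put $q=\langle\bp V,V\rangle/|V|^2$. The operator $1-\bp$ is positive on $N^\ast\otimes N^\ast$, and the Cauchy--Schwarz inequality reads
\begin{equation}|V|^4=\langle U,V\rangle^2\leq\bigl\langle(1-\bp)^{-1}U,U\bigr\rangle\,\bigl\langle(1-\bp)V,V\bigr\rangle.\label{CS}\end{equation}
Therefore
\begin{equation}\cB(\lambda)\geq|(\nabla\lambda)_{k-1}|^2+\Bigl(\frac1{1-q}-\frac32\Bigr)|V|^2,\label{Bodd}\end{equation}
and we have to show that $q\geq1/3$.

Write $V=\sum_{r=0}^3v_r\,y_r\otimes y_r$, with $y_0=\lambda$, $y_j=I_j\lambda$ and $v=(-1,\frac13,\frac13,\frac13)$. Let $L$ be one of the $L_i$. We have $\langle Ly_1,y_2\rangle=-\langle L\lambda,I_3\lambda\rangle$, and cyclically. Hence
$$\bigl\langle(L\otimes1)V,(1\otimes L)V\bigr\rangle=-\sum_{r,s}v_rv_s\langle Ly_r,y_s\rangle^2=\Bigl(\frac23-\frac29\Bigr)\sum_j\langle L\lambda,I_j\lambda\rangle^2.$$
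Formula \eqref{casimir} becomes
\begin{equation}k(k-1)\,q\,|V|^2=\frac{k(k-2)}2|V|^2+\frac89\sum_{i,j}\langle L_i\lambda,I_j\lambda\rangle^2.\label{q}\end{equation}
If $k\geq5$, then $q\geq\frac{k-2}{2(k-1)}\geq\frac38$, and so $\cB(\lambda)>0$.

If $k=3$, then $N^\ast$ has dimension $4$ and the $I_j\lambda$ span $\lambda^\perp$. The sum in \eqref{q} is then $|\lambda|^2\sum|L_i\lambda|^2=\frac34|\lambda|^4$, which gives $q=1/3$. Thus $\cB(\lambda)\geq0$. The eigenvalues of $\bp$ are now $0$ and $1/3$, so $\bp V=V/3$. If $\cB(\lambda)=0$, then $(\nabla\lambda)_2=0$ and equality holds in \eqref{CS}. This makes $U$ proportional to $(1-\bp)V$, and hence equal to $V$. Therefore $a^j=\frac13I_j\lambda$.
\end{proof}

\subsection{Trace-free Higgs fields}

For odd $k$ the vanishing of $\lambda$ does not imply that of $\Phi$, and we need the formula \eqref{bochner} a second time.

\begin{proposition}\label{tracefree}
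Let $k$ be odd and $\lambda\equiv0$. Then $\cB(\Phi)\geq c|\Phi|^4$, where $c>0$ depends only on $k$ and $n$.
\end{proposition}
\begin{proof}
By \eqref{bochner}, $\cB(\Phi)\geq|U|^2$, where $U(\nu)=\Psi_\nu\Phi$ is quadratic in $\Phi$. The symmetric ${\mathfrak{sp}}(n/2)$-valued Higgs fields at a point form a vector space. By compactness of its unit sphere, it suffices to show that $U=0$ implies $\Phi=0$.

Fix $P$ and put $A_e=\Phi_{e\otimes P}$. If $U=0$, then
$$[\Phi_\nu,A_e]=A_{\Phi_\nu e}\qquad\text{for all }\nu\in N^\cx.$$
In particular $[A_f,A_e]=A_{A_fe}$. The left-hand side is skew in $e,f$ and the right-hand side is symmetric, so both vanish. Thus the $A_e$ commute, and $A_e^2f=A_{A_ef}e=0$.

The adjoint $A_e^\ast$ is of the form $\Phi_\nu$ with $\nu\in N^\cx$. Hence $C=[A_e^\ast,A_e]$ is of the form $A_f$, and it commutes with $A_e$. Therefore $\tr C^2=\tr(A_e^\ast[A_e,C])=0$, and the hermitian operator $C$ vanishes. So $A_e$ is normal and nilpotent, and hence zero.
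\end{proof}

\section{Compact manifolds\label{compact}}

\begin{theorem}\label{dichotomy}
Let $M$ be a compact conformal $k$-hypercomplex manifold of rank $n$ and of dimension greater than $3$. If $\Phi\equiv0$, then $M$ is as in {\rm(i)} or {\rm(ii)} of Theorem \ref{B}. Otherwise $k=2$, or $(k,n)=(3,2)$, or $(k,n)=(4,1)$, and the universal cover of $M$ is determined up to isomorphism by $k$ and $n$.
\end{theorem}
\begin{proof}
Suppose that $\Phi\equiv0$. By Lemma \ref{curvature}, $M$ has an atlas with values in $\V$ whose transition functions are similarities preserving the $k$-hypercomplex structure. Fried's theorem \cite{Fr} states that a compact similarity manifold of dimension $d\geq3$ is a quotient either of $\R^d$ by isometries or of $\R^d\setminus\{0\}$ by linear similarities. This gives (i) and (ii).

Suppose that $\Phi\not\equiv0$. Dimension $4$ does not occur for $k\geq2$, so Lemma \ref{integral} is available. We work in the Gauduchon gauge. We have $\lambda\not\equiv0$: for even $k$ this follows from Proposition \ref{even}, and for odd $k$ from Proposition \ref{tracefree} and Lemma \ref{integral}. By Propositions \ref{even} and \ref{odd}, Lemma \ref{integral} applies to $\lambda$. Hence $\cB(\lambda)=0$, $\omega=0$ and, after a constant rescaling, $|\lambda|=1$. The same propositions leave only the three stated cases. It remains to compare two such manifolds $M$ and $M'$ with the same $k$ and $n$.

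Let $k=2$. Then $\nabla\Phi=0$. By Proposition \ref{torsion} and Lemma \ref{curvature}, the torsion and the curvature of $\nabla$ are parallel and are universal functions of $\lambda$. The connection is complete, as it preserves $g$ and $M$ is compact. Choose a real isometry $E_m\to E'_{m'}$ which carries the unit covector $\lambda$ to $\lambda'$. The induced map $T_mM\to T_{m'}M'$ commutes with $SU(2)$ and preserves torsion and curvature. For complete connections with parallel torsion and curvature, such a map extends to an affine isomorphism of the universal covers \cite[Ch.~VI, Theorem 7.8]{KN}. The extension commutes with $SU(2)$, because the action is parallel.

Let $k=3$ or $k=4$. We shall find, possibly on a double cover of $M$, a frame of $E$ and a submersion $\mu:M\to\Sigma$ onto a fixed connected manifold with the following property. The frame $X_i$ of $TM$ which corresponds to a fixed basis of $\V$ satisfies
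\begin{equation}[X_i,X_j]=\sum_lc_{ij}^l(\mu)X_l,\qquad d\mu(X_i)=w_i(\mu),\label{structure}\end{equation}
where the functions $c_{ij}^l$ and the vector fields $w_i$ on $\Sigma$ do not depend on $M$. In both cases $\Phi$ is a universal function of $\lambda$ and $(\nabla\lambda)_{k-1}=0$. By Proposition \ref{kato}, $\nabla\lambda$ is a universal function of $\lambda$ as well.

For $k=3$, the structure group $GL(1,{\mathbb H})$ acts simply transitively on the nonzero vectors in the model fibre $\R^4$ of $N^\ast$. There is therefore a unique frame of $E$ in which $\lambda$ equals a fixed nonzero vector. In this frame $\Phi$ and $\nabla\lambda$ have constant components, independent of $M$. The same holds for the connection form, which is determined by $\nabla\lambda$, and for the torsion. Thus \eqref{structure} holds with $\Sigma$ a point.

For $k=4$, the real line bundle underlying $E$ has, on a double cover, a unit section. It is parallel, since $\omega=0$. In this frame $\lambda$ is a map $\mu$ to the unit sphere $\Sigma\subset\R^3$, and \eqref{structure} follows from \eqref{S}. The image of $d\mu$ at any point is nonzero by Proposition \ref{even}. By universality it is invariant under the rotations fixing the value of $\mu$. Hence $\mu$ is a submersion, and it is onto since $M$ is compact.

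Now consider the compact manifold $M\times_\Sigma M'$. By \eqref{structure}, the vector fields $(X_i,X_i')$ are tangent to it and span an involutive distribution. A leaf is complete for the metric in which these fields are orthonormal. Its projections to $M$ and $M'$ preserve the frames. They are therefore coverings and local isomorphisms of $k$-hypercomplex manifolds.
\end{proof}

\section{Complete symplectic manifolds\label{symplectic}}

Let $k\geq3$ be odd. A {\em positive symplectic structure} on $M$ is a positive form $\epsilon$ on $E$ such that all the $2$-forms $\epsilon_u$ are closed \cite[\S10]{B}. Up to a constant, $g$ is the canonical metric of \cite[Remark 10.2]{B}. By Cartan's formula, ${\mathcal L}_X\epsilon_u=0$ for $X\in\cK_u$. Thus $M$ is conformal, with $\omega=0$ and $\lambda=0$. Theorem \ref{C} is a consequence of the following local estimate.

\begin{theorem}\label{estimate}
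There is a constant $C$, depending only on $k$ and $n$, with the following property. If the closed ball of radius $R$ about a point $x$ of a positive symplectic $k$-hypercomplex manifold is compact, then $|\Phi(x)|\leq C/R$.
\end{theorem}
\begin{proof}
Let $\Delta_g=\dv\circ\, d$. By \eqref{div} and Proposition \ref{tracefree},
\begin{equation}\Delta_g|\Phi|^2\geq2c|\Phi|^4.\label{sub}\end{equation}
We claim that
\begin{equation}|\Ric_g|\leq C_1|\Phi|^2.\label{ric}\end{equation}
The Levi-Civita connection differs from $\nabla$ by a universal linear function of $\Phi$. By Lemma \ref{curvature} and Proposition \ref{kato}, $\Ric_g$ is the sum of a universal quadratic function of $\Phi$ and a universal linear function of $(\nabla\Phi)_{k-1}$. Identifying $E$ with $E^\ast$, we have $(\nabla\Phi)_{k-1}\in E\otimes\Sym^3E\otimes S^{2k-2}$. The part of spin $k-1$ in $\Sym^2(E\otimes S^k)$ is $\Lambda^2E\otimes S^{2k-2}$. The linear term is therefore given by a symplectic invariant of $E\otimes\Sym^3E\otimes\Lambda^2E$.

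Such invariants are spanned by complete contractions with $\epsilon$. In a nonzero contraction no two of the three symmetric indices can be paired with each other. So two of them are paired with the skew indices, and this also gives zero. Thus the linear term vanishes, and \eqref{ric} follows.

We may assume that $\Phi(x)\neq0$. Let $(R-\operatorname{dist}(x,\cdot))|\Phi|$ attain its maximum over the closed ball at $z$. Put $b=|\Phi(z)|$ and $\rho=(R-\operatorname{dist}(x,z))/2$. Then $R|\Phi(x)|\leq2b\rho$. On the closed ball of radius $\rho$ about $z$ we have $|\Phi|\leq2b$, and hence $\Ric_g\geq-4C_1b^2$.

Let $r=\operatorname{dist}(z,\cdot)$. By the Laplacian comparison theorem, $\Delta_gr^2\leq C_2(1+b\rho)$ on this ball, in the barrier sense of \cite{Ca}. The function $|\Phi|^2-4b^2r^2/\rho^2$ equals $b^2$ at $z$ and is nonpositive where $r=\rho$. It therefore has an interior maximum, at which $|\Phi|\geq b$. At that point \eqref{sub} gives
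$$2cb^4\leq4C_2b^2\rho^{-2}(1+b\rho).$$
Hence $b\rho$ is bounded in terms of $k$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Letting $R\to\infty$ gives $\Phi\equiv0$. By Lemma \ref{curvature}, $\nabla$ is the Levi-Civita connection and it is flat.
\end{proof}

In particular, for odd $k\geq3$, none of the quotient constructions of \cite[\S11]{B} can produce a complete non-flat Riemannian metric of this type.

\section{Examples\label{examples}}

\subsection{Spaces of conics}

Let $W\simeq\R^3$ be the real part of $S^2$, with an invariant scalar product. The map $[u]\mapsto[\ell_u^2]$ parametrises the null conic in ${\mathbb P}(W^\cx)$, and it intertwines the antipodal map with complex conjugation. A real linear map $A:W\to\R^m$ of rank at least $2$ has no nonzero null vector in its complexified kernel. It therefore defines a real rational curve
$$f_A:[u]\longmapsto[A\ell_u^2]$$
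of degree $2$. The curve determines $A$ up to scale, also infinitesimally.

If $f_A$ lies in a submanifold $Y\subset\cx P^{m-1}$ defined over $\R$, then its graph is a real section of $Z=\cx P^1\times Y$ with normal bundle $f_A^\ast TY$. In each of the following cases this bundle is $\cO(k)\otimes\cx^n$, and the curves depend on $n(k+1)$ parameters. By \cite[Proposition 2.2]{B} they form a $k$-hypercomplex manifold.

\medskip

{\bf The case $k=4$.} Let $\cM_4$ be the space of surjections $A:W\to\R^2$ modulo $\R^\ast$, and let $Y=\cx P^1$. Then $f_A^\ast TY=\cO(4)$ and $\dim\cM_4=5$. The map $A\mapsto\ker A$ makes $\cM_4$ a principal bundle over $\R P^2$ with group $G=PGL(2,\R)$. By the polar decomposition, $\cM_4$ is diffeomorphic to $\R^2\times SO(3)/{\mathbb Z}_2$.

\medskip

{\bf The case $k=3$.} Let $\cM_3$ be the space of isomorphisms $A:W\to\R^3$ modulo $\R^\ast$, and let $Y=\cx P^2$. The kernel of the evaluation map $S^2\otimes\cO\to\cO(2)$ is $S^1\otimes\cO(-1)$. The Euler sequence therefore gives $f_A^\ast TY=\cO(3)\otimes\cx^2$. The group $G=SL(3,\R)$ acts simply transitively on $\cM_3$.

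\medskip

{\bf The case $k=2$.} Let $n\geq2$, and let $\cM_{2,n}$ be a component of the space of isometric embeddings $A:W\to\R^{3,n-1}$. This is the familiar period space of hyperk\"ahler triples. It equals $G/SO(n-1)$ with $G=SO_0(3,n-1)$, and it has dimension $3n$. Let $Y\subset\cx P^{n+1}$ be the null quadric. If $l\simeq\cO(-2)$ is the tautological bundle along the curve, then
$$f_A^\ast TY=l^\ast\otimes(l^\perp/l)\simeq\cO(2)\otimes\bigl(\R\oplus(AW)^\perp\bigr)^\cx.$$
The holomorphic conformal structure of $Y$ gives a $G$-invariant form $\epsilon$ on $E$ which satisfies the condition on Lie derivatives in Definition \ref{conformal}.

We check that $\epsilon$ is definite. The real tangent space is spanned by the variations $\dot A=A(x\times\cdot)$ and $\dot A=\langle x,\cdot\rangle w$, where $x\in W$ and $w\perp AW$. On the null vector $v=\ell_u^2$ these two kinds take orthogonal values, with squares $-\langle x,v\rangle^2$ and $\langle w,w\rangle\langle x,v\rangle^2$. Since $(AW)^\perp$ is negative definite, $\epsilon$ is definite. Thus $\cM_{2,n}$ is conformal.

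\subsection{Compact quotients}

\begin{proof}[Proof of Theorem \ref{B}]
Cases (i) and (ii) clearly occur. In each of the three examples above, $G$ acts on $Y$, and so it acts on the model by automorphisms. This action is proper and cocompact. By Borel's theorem \cite{Bor}, $G$ has a torsion-free cocompact lattice $\Gamma$. The quotient of the model by $\Gamma$ is a compact conformal $k$-hypercomplex manifold.

Its fundamental group surjects onto $\Gamma$, so it is not virtually abelian. The fundamental groups in cases (i) and (ii) are virtually abelian. By Theorem \ref{dichotomy}, the Higgs field of the model is therefore nonzero. The same theorem now shows that every compact conformal manifold with $\Phi\not\equiv0$ and of dimension greater than $3$ has the universal cover of the model with the same $k$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The manifold $M$ is conformal, so Theorem \ref{B} applies. The linear automorphisms of $\V$ are the real or the quaternionic scalars, which gives (ii). An affine automorphism of $\V$ whose linear part is a scalar other than $1$ has a fixed point. A group acting freely on $\V$ thus consists of translations, which gives (i).

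For $k=3$, the frame constructed in the proof of Theorem \ref{dichotomy} is preserved by all automorphisms. On $\widetilde{SL}(3,\R)$ it is therefore left-invariant. The deck transformations preserve it, so they are left translations. This gives (iii), and (iv) is case (v) of Theorem \ref{B}.
\end{proof}

\begin{remark}\label{sharp}
The construction of $\cM_3$ works for the rational normal curves $[u]\mapsto[A\ell_u^{k-1}]$ in ${\mathbb P}(S^{k-1})$, along which the tangent bundle is $\cO(k)\otimes\cx^{k-1}$. It gives a left-invariant $k$-hypercomplex structure of rank $k-1$ on $SL(k,\R)$ for odd $k$, and on $GL(k/2,{\mathbb H})/\R^\ast$ for even $k$. For $k\geq5$ the compact quotients of these groups are not in the list of Theorem \ref{B}, as their fundamental groups are not virtually abelian. Thus the conformal hypothesis cannot be omitted in higher rank. We do not attempt a classification without it.
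\end{remark}

\end{document}
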